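\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{Any Number of Brownian Particles with Skew-Elastic Collisions:\\ Well-Posedness and Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when a system of $n$ Brownian particles with rank-based characteristics and skew-elastic collisions is well posed. Fernholz, Ichiba and Karatzas settled the case $n=2$ and left the general case open. Collisions of three or more particles are allowed. When the particles are able to cross one another there is a dichotomy: either the system has a weak solution from every initial configuration, unique in distribution, or it has a solution from none. The first alternative holds exactly when a principal exponent attached to each cluster of particles is less than one.

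For three particles this is automatic, so the two-particle condition remains necessary and sufficient. For four particles it is not. We exhibit collision coefficients for which the system is well posed with equal dispersions, while with other dispersions it collapses to a point in finite time and cannot be continued. The criterion is proved for general non-degenerate diffusions with piecewise constant covariance and local time drift on an arrangement of hyperplanes.
\end{abstract}

\section{Introduction}

We consider $n$ Brownian particles on the line. Each takes its drift and dispersion from the rank it currently holds. When it meets another particle, it is pushed by multiples of the one-sided local times of their difference:
\begin{equation}\label{sys}
X_i(t)=x_i+\int_0^t\delta_{r_i(s)}\,\de s+\int_0^t\sigma_{r_i(s)}\,\de B_i(s)
+\sum_{j\ne i}\Big(q^+_{ij}\,L^{X_i-X_j}(t)+q^-_{ij}\,L^{X_j-X_i}(t)\Big)
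\end{equation}
for $i=1,\dots,n$. Here $r_i(s)$ is the rank of $X_i(s)$, counted from the top, with ties broken by name. The $B_i$ are independent standard Brownian motions, the constants $\delta_k$ and $q^\pm_{ij}$ are real, the $\sigma_k$ are positive, and
\[
L^Y(t)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\I{0\le Y(s)<\varepsilon}\,\de\langle Y\rangle(s)
\]
is the right local time at zero of a continuous semimartingale $Y$. The system is \emph{well posed} if for every $x\in\R^n$ it has a weak solution on $[0,\infty)$, unique in distribution. \textsc{Fernholz, Ichiba \& Karatzas} \cite{FIK} found the necessary and sufficient condition for this when $n=2$. In their subsection 1.2 they proposed the extension to \eqref{sys} as an open problem.

Put $\zeta_{ij}:=1-q^+_{ij}+q^-_{ji}$. The condition of \cite{FIK} is that $\zeta_{12}\zeta_{21}\ge0$ and that the two numbers do not both vanish. If exactly one vanishes, one particle is perfectly reflected by the other; we return to this borderline case in subsection \ref{ss:refl}. Otherwise the condition, imposed on every pair, reads
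\begin{equation}\label{pair}
\zeta_{ij}\,\zeta_{ji}>0\qquad\text{for all }i\ne j.
\end{equation}
Under \eqref{pair} we set
\begin{equation}\label{par}
\alpha_{ij}:=\frac{\zeta_{ji}}{\zeta_{ij}+\zeta_{ji}},\qquad
\kappa_{ij}:=\alpha_{ij}\,q^+_{ij}+\alpha_{ji}\,q^-_{ij},\qquad
p_{ij}:=\frac{1+\kappa_{ij}+\kappa_{ji}}2 .
\end{equation}
The \emph{skewness} $\alpha_{ij}\in(0,1)$ is the chance that $i$ leaves a collision with $j$ on top. The \emph{share} $p_{ij}=p_{ji}$ divides the collision local time: the upper particle moves up by $p_{ij}$ times this local time, and the lower one moves down by $1-p_{ij}$ times it. A share can be any real number.

Three or more particles may meet at one point. Near such a meeting there are infinitely many binary collisions, at all small scales, and the names are reshuffled at each of them. We have to decide whether the resulting pushes are summable, and whether there is only one way to leave the meeting point.

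\subsection{Preview}

A \emph{cluster} $(I,k)$ is a set $I$ of names placed in the ranks $k+1,\dots,k+|I|$. Let it evolve without drift and without the other particles. The probability that its diameter grows from $1$ to $R$ before it vanishes is of order $R^{-\chi(I,k)}$, and we call $\chi(I,k)\ge0$ the \emph{collapse index}. It is given by the principal eigenvalue of a compact operator, and it is defined as soon as the smaller clusters are well posed. Our main result is Theorem \ref{t:main}:

\smallskip\noindent
\emph{If no $\zeta_{ij}$ vanishes, then \eqref{sys} is well posed if and only if \eqref{pair} holds and $\chi(I,k)<1$ for every cluster of three or more particles. If \eqref{pair} holds and some index is at least one, there is no solution from any initial configuration.}

\smallskip
Sections \ref{s:lt}--\ref{s:syn} prove this for a general class of diffusions with local time drift on intersecting hyperplanes (Theorem \ref{t:model}). Section \ref{s:special} makes the criterion explicit in the following cases (Theorem \ref{t:explicit}):

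\smallskip\noindent
\emph{Condition \eqref{pair} alone implies well-posedness when $n=3$. It does so for every $n$ when all shares lie in $[0,1]$, or all in $[1,\infty)$, or all in $(-\infty,0]$.}

\smallskip
One might therefore expect \eqref{pair} to suffice always. Section \ref{s:four} shows that it does not (Theorem \ref{t:four}):

\smallskip\noindent
\emph{For $n=4$ there are coefficients $q^\pm_{ij}$ satisfying \eqref{pair} for which the system is well posed with equal dispersions, and collapses in finite time with other dispersions.}

\smallskip\noindent
Thus, from four particles on, no criterion can be stated in terms of the collision coefficients alone.

\subsection{Extant Work and Open Questions}

For a single hyperplane see \textsc{Harrison \& Shepp} \cite{HS}, \textsc{Atar \& Budhiraja} \cite{AB}, and the references in \cite{FIK}. Two cases of \eqref{sys} have long been understood for all $n$. \textsc{Sznitman \& Varadhan} \cite{SzV} treat standard Brownian motion with pushes tangent to the hyperplanes, which here means equal dispersions and $\alpha_{ij}\equiv1/2$. The theorem of \textsc{Bass \& Pardoux} \cite{BP} covers the case without local times. \textsc{Karatzas, Pal \& Shkolnikov} \cite{KPS} study a variant with no skewness and with shares in $(0,1)$ assigned by rank. They construct the ranked particles in general, and the named particles under conditions that exclude triple collisions. Infinite ranked systems of this kind are treated in \cite{BBR}.

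In \eqref{sys} the shares depend on the names, so the ranked particles need not form a Markov process. The theory of reflected Brownian motion therefore does not apply, but we take several ideas from it. \textsc{Varadhan \& Williams} \cite{VW} introduced the exponent for a planar wedge, and \textsc{Williams} \cite{W} showed that the value one is the threshold for the semimartingale property. The use of the Krein--Rutman theorem at a vertex comes from \cite{BP} and \textsc{Kwon \& Williams} \cite{KW}. Induction over faces, and approximation by processes that jump off the vertex, appear in \textsc{Taylor \& Williams} \cite{TW} and \textsc{Dai \& Williams} \cite{DW}. In the last two papers an algebraic hypothesis on the directions of reflection controls the local times. No such hypothesis is available here, and we obtain the control from the index itself. Lemma \ref{l:corner} extends results of \textsc{Reiman \& Williams} \cite{RW} and \textsc{Ichiba et al.}\ \cite{IPBKF}. The word ``collapse'' is borrowed from the physics of inelastic beads \cite{MY}.

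We deal with weak solutions only; for pathwise uniqueness before the first triple collision see \cite{IKS,KPS}. We have no closed formula for the index. We also do not know whether collapse can occur with equal dispersions and non-trivial skewness.

\section{On Local Time at Corners}\label{s:lt}

The letters $c,C$ denote positive constants that may change from line to line. For a real continuous semimartingale $Y$ put $\Lambda^Y:=L^Y+L^{-Y}=L^{|Y|}$. With $\sgn(0)=0$, the Tanaka formulas \cite[Chapter VI]{RY} read
\begin{equation}\label{tan}
\de Y^+=\I{Y>0}\de Y+\de L^Y,\qquad \de|Y|=\sgn(Y)\,\de Y+\de\Lambda^Y,\qquad
\de L^Y-\de L^{-Y}=\I{Y=0}\de Y .
\end{equation}
A continuous semimartingale $X$ in $\R^d$ is \emph{non-degenerate with lifetime $T$} if it is constant after the stopping time $T\le\infty$, and $c\,\mathrm{Id}\,\de t\le\de\langle X\rangle\le C\,\mathrm{Id}\,\de t$ before $T$. By the occupation formula, it spends no time before $T$ on any given hyperplane. For a linear hyperplane $H$ with unit normal $\nn_H$ we write $\Lambda^H:=\Lambda^{\nn_H\cdot X}$.

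\begin{lem}\label{l:corner}
Let $X$ be non-degenerate, let $G$ be a subspace of codimension at least two, and put $\varrho:=\dist(X,G)$.
\begin{itemize}
\item[(i)] $\int_0^{t\wedge T}\de s/\varrho(s)<\infty$ a.s. The integral has finite mean if the finite variation part of $X$ has integrable variation on $[0,t]$.
\item[(ii)] $\int_0^\cdot\I{\varrho=0}\,\de Z\equiv0$ for every continuous semimartingale $Z$ with $|Z|\le C\varrho$.
\item[(iii)] If $H\supset G$, then $\Lambda^H$ does not charge $\{\varrho=0\}$.
\end{itemize}
\end{lem}

\begin{proof}
The function $f_\varepsilon=(\dist(\cdot,G)^2+\varepsilon^2)^{1/2}$ is convex and $1$-Lipschitz. Since the codimension is at least two, $1/f_\varepsilon$ is an eigenvalue of its Hessian. It\^o's formula gives
\[
c\int_0^{t\wedge T}\frac{\de s}{f_\varepsilon(X(s))}\le|X(t)-X(0)|-\int_0^t\nabla f_\varepsilon(X)\cdot\de X .
\]
Take expectations, after localizing if necessary, and let $\varepsilon\downarrow0$. This proves (i).

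As a convex Lipschitz function of $X$, the process $\varrho$ is a semimartingale with $\de\langle\varrho\rangle\le C\,\de t$. By (i),
$L^\varrho(t)\le C\lim_{\varepsilon\downarrow0}\int_0^{t\wedge T}\I{\varrho<\varepsilon}\,\de s/\varrho=0$.
For $Z$ as in (ii), the processes $U_\pm=(C+1)\varrho\pm Z$ are nonnegative and have the same zeros as $\varrho$. By \eqref{tan}, the integrals $\int\I{\varrho=0}\de U_\pm=L^{U_\pm}$ are nondecreasing and their sum is $2(C+1)L^\varrho=0$. Both vanish, which proves (ii). For (iii) take $Z=|\nn_H\cdot X|$ and use \eqref{tan}.
\end{proof}

\subsection{Polyhedral Models}

Let $\mathcal H$ be a finite set of linear hyperplanes in $\R^d$, and let $\mathcal H_0\subset\mathcal H$ be such that the cone
\[
E:=\{x:\nn_H\cdot x\ge0\ \text{ for all }H\in\mathcal H_0\}
\]
has non-empty interior. The main case is $\mathcal H_0=\emptyset$ and $E=\R^d$. The \emph{corner set} $S$ consists of the points of $E$ that lie on at least two hyperplanes. The \emph{chambers} are the components of $E\setminus\bigcup_{H\in\mathcal H}H$, and the \emph{walls} are the components of the sets $(E\cap H)\setminus S$. Balls and open sets are taken relative to $E$.

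A \emph{model} $\m$ consists of these data, a positive definite matrix $a$ for each chamber, and a vector $v$ for each wall. On a wall in $H$ the number $s:=\nn_H\cdot v$ must satisfy
\begin{equation}\label{skew}
|s|<1\quad\text{if }H\notin\mathcal H_0,\qquad\qquad s=1\quad\text{if }H\in\mathcal H_0 .
\end{equation}
A \emph{stopped solution} of $\m$ is an $E$-valued non-degenerate semimartingale with lifetime $T$ such that
\begin{equation}\label{sde}
X=X(0)+M+\int_0^\cdot v(X)\,\de\Lambda,\qquad\langle M\rangle=\int_0^{\cdot\wedge T}a(X(t))\,\de t,\qquad\Lambda:=\sum_{H\in\mathcal H}\Lambda^H,
\end{equation}
for a continuous martingale $M$. It is a \emph{solution} if $T=\infty$. By Lemma \ref{l:corner}, the values of $a$ outside the chambers and of $v$ outside the walls play no role. For $Y=\nn_H\cdot X$, the same lemma and \eqref{tan} give
\begin{equation}\label{sides}
\de L^{Y}=\tfrac12\big(1+s(X)\big)\,\de\Lambda^H,\qquad\de L^{-Y}=\tfrac12\big(1-s(X)\big)\,\de\Lambda^H .
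\end{equation}

The class of stopped solutions is invariant under Brownian scaling. Local times are functionals of the path, so \eqref{sde} is a martingale problem. We use the standard conditioning, concatenation and localization arguments for such problems \cite[Chapters 6 and 10]{StV}. In particular, an estimate that is uniform over all stopped solutions also holds conditionally at stopping times.

\subsection{An It\^o--Tanaka Formula}

In a chamber put $\mathcal A\phi:=\frac12\operatorname{tr}(aD^2\phi)$. On a wall with normal $\nn$ put
\[
\Gamma\phi:=\frac{1+s}2\,\partial^+_{\nn}\phi-\frac{1-s}2\,\partial^-_{\nn}\phi+(v-s\nn)\cdot\nabla\phi .
\]
Here $\partial^\pm_{\nn}$ is the derivative in the direction $\nn$, taken on the side $\pm\nn\cdot x>0$. The last term involves only tangential derivatives.

\begin{lem}\label{l:ito}
Let $\phi$ be Lipschitz on $E$. Suppose that on the closure of each chamber it is $C^2$ away from $S$, with $|D^2\phi|\le C/\dist(\cdot,S)$. Then every stopped solution satisfies, before its lifetime,
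\[
\de\phi(X)=\nabla\phi(X)\cdot\de M+\mathcal A\phi(X)\,\de t+\Gamma\phi(X)\,\de\Lambda .
\]
\end{lem}

\begin{proof}
Near a point of an interior wall, let $y$ be the normal coordinate and $z$ the tangential one. Write $\phi(y,z)=\phi(y^+,z)+\phi(-y^-,z)-\phi(0,z)$, and apply It\^o's formula together with \eqref{tan} and \eqref{sides}. At a boundary wall It\^o's formula applies directly. This proves the lemma when $\phi$ is $C^2$ near $S$.

In general, extend $\phi$ to a Lipschitz function on $\R^d$ and let $\widetilde\phi_r$ be its mollification at scale $r$. Let $\theta_r$ be a smooth cutoff that equals $0$ within distance $r$ of $S$ and $1$ beyond distance $3r$, with $|\nabla\theta_r|\le C/r$ and $|D^2\theta_r|\le C/r^2$. The formula holds for $\theta_r\phi+(1-\theta_r)\widetilde\phi_r$. Since $|\phi-\widetilde\phi_r|\le Cr$, these functions have uniformly bounded gradients, and their Hessians are at most $C/r$ within distance $3r$ of $S$. The stochastic integrals therefore converge as $r\downarrow0$. The error in the other terms is at most
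\[
Cr+C\int_0^{t\wedge T}\I{\dist(X,S)\le3r}\Big(\frac{\de u}{\dist(X(u),S)}+\de\Lambda(u)\Big),
\]
which tends to zero by Lemma \ref{l:corner}.
\end{proof}

\subsection{Limits of Solutions}

\begin{lem}\label{l:limit}
Let $X^m$ be stopped solutions of $\m$ with $X^m(0)\to x$, whose lifetimes tend to infinity in probability. Suppose that
\begin{equation}\label{cond}
\E\big[\Lambda^m(\tau+t)-\Lambda^m(\tau)\,\big|\,\mathcal F(\tau)\big]\le C\sqrt t
\end{equation}
for all $m$, all $t\le1$ and all bounded stopping times $\tau$. Then a subsequence of $(X^m,\Lambda^m)$ converges in law to $(X,\Lambda)$, where $X$ is a solution from $x$ and $\Lambda$ is its local time. The same holds if each $X^m$ consists of stopped solutions joined by jumps, provided the total size of the jumps on each bounded interval tends to zero in $L^1$.
\end{lem}

\begin{proof}
Write $X^m=X^m(0)+M^m+A^m+J^m$, where $A^m=\int v(X^m)\,\de\Lambda^m$ and $J^m$ is the sum of the jumps. By Aldous's criterion the continuous processes $M^m$, $A^m$ and $\Lambda^{m,H}$ are tight. The identity $\Lambda^m(t)^2=2\int_0^t(\Lambda^m(t)-\Lambda^m(u))\,\de\Lambda^m(u)$ and \eqref{cond} bound their second moments. Passing to a subsequence and to a Skorokhod representation, we may assume that they converge locally uniformly to $M$, $A$ and $K^H$, and that $X^m\to X=x+M+A$. In the filtration of the limits, $M$ is a martingale and $X$ is non-degenerate. Also $|\de A|\le C\,\de K$, where $K=\sum_HK^H$ is integrable. Since $X$ spends no time on the hyperplanes, $\langle M\rangle=\int a(X)\,\de t$.

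We show next that $K$ does not charge $\{X\in S\}$. Let $G$ be the intersection of two of the hyperplanes, and let $\varrho^m$ and $\varrho$ be the distances of $X^m-J^m$ and $X$ from $G$. By \eqref{cond} we can choose $c$ so that, in time $cr^2$, the process $X^m-J^m$ stays within distance $r$ of its initial position with conditional probability at least $1/2$. Cover $\{u\le t:\varrho^m(u)\le r\}$ by successive intervals of length $cr^2$, each starting at the first available point of this set. Let $N$ be their number. Each interval carries expected local time at most $Cr$, and lies in $\{\varrho^m\le2r\}$ with conditional probability at least $1/2$. Hence, for small $r$,
\[
\E\int_0^t\I{\varrho^m\le r}\,\de\Lambda^m\le Cr\,\E N\le\frac Cr\,\E\int_0^{t+1}\I{\varrho^m\le2r}\,\de u .
\]
In the limit, $\E\int_0^t\I{\varrho<r}\de K\le C\,\E\int_0^{t+1}\I{\varrho\le2r}\,\de u/\varrho$. By Lemma \ref{l:corner}(i), the right side tends to zero with $r$.

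The function $v$ is continuous on each $(E\cap H)\setminus S$, so $A=\int v(X)\,\de K$. The function $\sgn(\nn_H\cdot x)$ is likewise continuous on each $(E\cap H')\setminus S$. We may therefore pass to the limit in the Tanaka formula for $|\nn_H\cdot X^m|$, and find that
\[
|\nn_H\cdot X|-\int_0^\cdot\sgn(\nn_H\cdot X)\,\nn_H\cdot\de A-K^H
\]
is a martingale. Comparison with \eqref{tan} gives $K^H=\Lambda^H$.
\end{proof}

\section{Analysis}\label{s:an}

In this section we derive the properties that any solution must have. Existence is taken up in section \ref{s:syn}.

\subsection{The Particle System as a Model}\label{ss:red}

The drifts in \eqref{sys} are bounded, the dispersions are positive, and local times are unaffected by a locally equivalent change of measure. By Girsanov's theorem, existence and uniqueness in distribution do not depend on the $\delta_k$. We take them to be zero.

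Let $X$ solve \eqref{sys} and put $Y=X_i-X_j$. By Lemma \ref{l:corner}(iii), the local times of the other pairs do not charge $\{Y=0\}$. The last identity of \eqref{tan} then becomes
\begin{equation}\label{lr}
\zeta_{ij}\,L^{Y}=\zeta_{ji}\,L^{-Y},
\end{equation}
as it does for two particles in \cite{FIK}. If $\zeta_{ij}\zeta_{ji}<0$, this forces $\Lambda^Y\equiv0$. Start from a configuration in which only $i$ and $j$ are tied. Until another pair meets, $|Y|$ is a nonnegative martingale that starts at zero, so it vanishes. This contradicts non-degeneracy. Hence \eqref{pair} is necessary when no $\zeta_{ij}$ vanishes.

Under \eqref{pair}, relation \eqref{lr} says that $L^{X_i-X_j}=\alpha_{ij}\Lambda^{X_i-X_j}$, and \eqref{sys} becomes
\begin{equation}\label{sys2}
\de X_i=\sigma_{r_i}\,\de B_i+\sum_{j\ne i}\kappa_{ij}\,\de\Lambda^{X_i-X_j}.
\end{equation}
From \eqref{par} one checks that $\kappa_{ij}-\kappa_{ji}=\alpha_{ij}-\alpha_{ji}$. Thus \eqref{sys2} is a model on $E=\R^n$, with hyperplanes $\{x_i=x_j\}$ and
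\[
\nn=(e_i-e_j)/\sqrt2,\qquad v=\sqrt2\,(\kappa_{ij}e_i+\kappa_{ji}e_j),\qquad s=\alpha_{ij}-\alpha_{ji}\in(-1,1).
\]
Conversely, \eqref{sides} shows that every solution of this model solves \eqref{sys}.

\subsection{Tangent and Transversal Models}

Let $V$ be the intersection of all hyperplanes of a model $\m$, with $V=\R^d$ if there are none. We call the codimension of $V$ the \emph{order} of $\m$, and we call $\m$ \emph{pointed} if $V=\{0\}$. The model is invariant under translations by $V$.

Let $\pi$ be the orthogonal projection onto $V^\perp$. The \emph{transversal model} $\pi\m$ is the pointed model on $\pi E$ with coefficients $\pi a\pi$ and $\pi v$. If $X$ is a stopped solution of $\m$, then $\pi X$ is one of $\pi\m$, with the same $\Lambda$.

For $y\in E$, the \emph{tangent model} $\m_y$ keeps only the hyperplanes through $y$, with the coefficients of the chambers and walls adjacent to $y$. It agrees with $\m$ near $y$. There are finitely many tangent models. Those with $y\notin V$ have smaller order than $\m$, and we call them \emph{proper}.

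We say that a model is \emph{regular} if it is well posed and its laws $\p_x$ satisfy
\begin{equation}\label{reg}
\E_x\,\Lambda(t)\le C\sqrt t\qquad\text{for all }x\in E,\ t\ge0 .
\end{equation}
A regular model is strong Markov, and $x\mapsto\p_x$ is continuous by Lemma \ref{l:limit}. Its stopped solutions can be prolonged to solutions, so they also obey \eqref{reg}.

\begin{lem}\label{l:lift}
If $\pi\m$ is regular, so is $\m$. Every model of order at most one is regular.
\end{lem}

\begin{proof}
Let $X$ solve $\m$. Put $Z=\pi X$ and $N=\pi M$, so that $N$ and $\Lambda$ are functionals of $Z$. Regression of $M-N$ on $N$ gives
\begin{equation}\label{lift}
\de(X-Z)=F(Z)\,\de N+F'(Z)\,\de W+(v-\pi v)(Z)\,\de\Lambda .
\end{equation}
Here $F$ and $F'$ are matrices that are constant on chambers, and $W$ is a standard Brownian motion in $V$ orthogonal to $N$. Weight the probability measure by $\exp(\int g\cdot\de W-\frac12\int|g|^2\de t)$, with $g$ deterministic and square integrable. Then $Z$ still solves $\pi\m$, so its law is unchanged. These exponentials span a dense subspace of $L^2(\sigma(W))$, so $W$ is independent of $Z$. Hence \eqref{lift} determines the law of $X$. Given independent $Z$ and $W$, it also constructs $X$. The bound \eqref{reg} is inherited from $Z$.

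A model of order zero is a Brownian motion. A pointed model of order one is an equation $\de Y=\sqrt{a(Y)}\,\de B+s\,\de\Lambda^Y$ on a half-line or a line. On the half-line this is reflected Brownian motion. On the line we follow \cite{HS}: by \eqref{tan}, the bijection $Z=Y-s|Y|$ turns it into the equivalent equation $\de Z=(1-s\sgn Z)\sqrt{a(Z)}\,\de B$, which is well posed by time change. In both cases $|Y|-\Lambda^Y$ is a martingale, and Skorokhod's reflection lemma gives \eqref{reg}.
\end{proof}

\begin{lem}\label{l:irr}
Let $U\subset E$ be open and connected. Let $X$ be a stopped solution of any model that starts in $U$ and lives at least until it leaves $U$. Then $X$ enters any given non-empty open subset of $U$ before leaving $U$, with positive probability. It also accumulates local time on any given wall that meets $U$, before leaving $U$, with positive probability.
\end{lem}

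\begin{proof}
The process spends no time on hyperplanes, so it enters a chamber before leaving $U$. In a chamber it is a non-degenerate Brownian motion. With positive probability it follows any prescribed path there, and reaches any prescribed piece of a wall at the end of that path.

Suppose it is at a point of a wall, and let $Y$ be the normal coordinate. As long as $\Lambda^Y$ has not grown, $|Y|$ is locally a nonnegative martingale started at zero, and so vanishes. Thus $\Lambda^Y$ grows at once. For an interior wall, \eqref{skew} and \eqref{sides} show that $L^Y$ and $L^{-Y}$ both grow at once, so $X$ visits both sides immediately.

Since $E$ is convex and $S$ has codimension at least two, the set $(U\cap\operatorname{int}E)\setminus S$ is connected. Any two of its chamber points are joined in it by a polygonal path that crosses walls finitely often. Apply the preceding observations successively along such a path.
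\end{proof}

\begin{lem}\label{l:osc}
For a regular model there is $\vartheta<1$ with the following property. Let $y\in V$, and let $u$ be a bounded Borel function on $\overline B(y,2r)$. Suppose that $u(x)=\E_xu(X(\tau))$ for all $x\in B(y,2r)$ and all bounded stopping times $\tau$ not exceeding the exit time from this ball. Then
\[
\osc_{\overline B(y,r)}u\le\vartheta\osc_{\overline B(y,2r)}u .
\]
\end{lem}

\begin{proof}
We may assume $y=0$, $r=1$, $\inf u=0$ and $\sup u=1$. Choose an open ball $D$ whose concentric double lies in $B(0,1)$ and in one chamber. The probability of entering $D$ before leaving $B(0,2)$ is lower semicontinuous in the starting point, and positive by Lemma \ref{l:irr}. So it is at least some $c>0$ on $\overline B(0,1)$. In the double of $D$, the functions $u$ and $1-u$ are nonnegative and harmonic for an elliptic operator with constant coefficients. By Harnack's inequality one of them is at least some $c'>0$ on $\overline D$. That function is at least $cc'$ on $\overline B(0,1)$.
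\end{proof}

\subsection{The Collapse Index}

For the rest of this section we assume:
\begin{equation}\label{stand}
\m\text{ is pointed, of order at least two, and }\m_y\text{ is regular for every }y\ne0 .
\end{equation}
Let $\Sigma:=\{x\in E:|x|=1\}$, a compact connected set. For $r>0$ let $\tau_r$ be the first time at which $|X|=r$.

By compactness and scaling there is $c_0>0$ such that, on each ball $\overline B(y,c_0|y|)$ with $y\neq0$, the model agrees with one of finitely many regular models. It follows that a stopped solution which stays in $\{|x|\ge1\}$ satisfies
\begin{equation}\label{far}
\E\,\Lambda(t)\le C\sqrt t,\qquad0\le t\le1 .
\end{equation}
Indeed, cut its path at successive displacements of size $c_0$. Each piece obeys \eqref{reg}, and so lasts longer than some fixed $t_0>0$ with conditional probability at least $1/2$. The expected number of pieces begun by time $t_0$ is then at most two. This gives \eqref{far} for $t\le t_0$, and hence for $t\le1$.

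By localization, from each $x\ne0$ there is a solution up to the time $\tau_0:=\lim_{r\downarrow0}\tau_r$. It is unique in law and strong Markov, and by \eqref{far} and scaling it does not explode before $\tau_0$. We denote its law by $\p_x$ and define
\[
Qf(x):=\E_x\big[f\big(X(\tau_2)/2\big);\ \tau_2<\tau_0\big],\qquad x\in\Sigma,\quad f\in C(\Sigma).
\]
The right side makes sense for $0<|x|<2$ and has the mean value property there. Apply Lemma \ref{l:osc} to $\m_y$ repeatedly, on shrinking balls around a point $y\in\Sigma$. We find that the functions $Qf$ with $|f|\le1$ are equicontinuous. Thus $Q$ is a compact operator on $C(\Sigma)$.

If $f\ge0$ is not identically zero, it is positive at some point $z$ of a chamber. By Lemma \ref{l:irr}, the process comes close to $2z$ before $\tau_2\wedge\tau_0$ with positive probability. From there it can exit near $2z$ as a Brownian motion. So $Qf>0$ everywhere.

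The Krein--Rutman theorem \cite[Theorem 19.3]{D} applies to a compact operator with this positivity property. It says that the spectral radius $\lambda$ is a positive, algebraically simple eigenvalue, and that the rest of the spectrum has smaller modulus. The eigenfunction $h$ is strictly positive, and there is a probability measure $\nu$ with $\nu Q=\lambda\nu$. With the normalization $\nu(h)=1$,
\begin{equation}\label{kr}
\lambda^{-m}Q^mf\longrightarrow\nu(f)\,h\qquad\text{uniformly on }\Sigma .
\end{equation}
The \emph{collapse index} of $\m$ is
\[
\chi:=-\log_2\lambda\ \ge0 .
\]
By scaling and the strong Markov property, $Q^m1(x)=\p_x(\tau_{2^m}<\tau_0)$. Therefore
\begin{equation}\label{esc}
c\,(|x|/R)^\chi\le\p_x(\tau_R<\tau_0)\le C\,(|x|/R)^\chi,\qquad0<|x|\le R .
\end{equation}

\subsection{Visits to Small Scales}

\begin{lem}\label{l:shell}
Fix $\ell>1$, and let $\xi$ be the exit time from $\{1/\ell<|x|<2\ell\}$. Uniformly for $1\le|x|\le2$, each of the two bounding spheres is the exit sphere with probability at least $c$, and $\E_x[\xi+\Lambda(\xi)]\le C$.
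\end{lem}

\begin{proof}
The two probabilities are positive by Lemma \ref{l:irr} and continuous by Lemma \ref{l:osc}. Next, there are $t_1$ and $c$ such that $\p_x(\xi\le t_1)\ge c$ throughout the shell. Otherwise we could choose $x_m$ with $\p_{x_m}(\xi\le m)\le1/m$ and stop these solutions at $\xi$. By \eqref{far} and Lemma \ref{l:limit}, we would obtain a solution that stays in the closed shell forever, contrary to Lemma \ref{l:irr}. So $\xi$ has a geometric tail, and \eqref{far} bounds $\E_x\Lambda(\xi)$.
\end{proof}

Call a process \emph{excursive} if it spends neither time nor local time at the origin and if, from any stopping time at which it is at a point $x\ne0$, it follows $\p_x$ until $\tau_0$. On reaching the origin it may continue, jump, or be killed. Every solution is excursive, by Lemma \ref{l:corner}. For an excursive process that starts in $\overline B(0,R)$, we let $\tau_R$ be the first time at which $|X|\ge R$ or the process is killed.

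Given $\ell$, an \emph{$r$-visit} begins when the process is in $\{r\le|x|\le2r\}$ and no $r$-visit is in progress. It ends when the process leaves $\{r/\ell<|x|<2\ell r\}$.

\begin{lem}\label{l:count}
Let $X$ be excursive, with $|X(0)|\le R$.
\begin{itemize}
\item[(a)] Let $\chi<\chi'<1$. For a suitable $\ell$ and all $r\le R$, the expected number of $r$-visits begun before $\tau_R$ is at most $C(R/r)^{\chi'}$. Moreover,
\begin{equation}\label{ball}
\E\,\tau_R\le CR^2,\qquad\E\,\Lambda(\tau_R)\le CR .
\end{equation}
\item[(b)] If $\chi>0$ and $X$ is killed at $\tau_0$, then \eqref{ball} holds as well.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{esc}, choose $b>1$ with $\min_\Sigma\p_x(\tau_b<\tau_0)>b^{-\chi'}$. As $\ell\to\infty$, the continuous functions $\p_x(\tau_b<\tau_{1/\ell})$ increase to $\p_x(\tau_b<\tau_0)$. By compactness we can fix $\ell$ so that they exceed $b^{-\chi'}$ on $\Sigma$. By scaling and iteration, a process at radius $2\ell r$ reaches radius $2\ell r\,b^j$ before radius $2r$ with probability at least $b^{-j\chi'}$. By Lemma \ref{l:shell}, an $r$-visit ends at radius $2\ell r$ with probability at least $c$. So each $r$-visit is the last one begun before $\tau_R$ with conditional probability at least $c(r/R)^{\chi'}$. This proves the first assertion.

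By Lemma \ref{l:shell} and scaling, an $r$-visit has expected duration at most $Cr^2$ and expected local time at most $Cr$. The visits with $r=2^{-j}R$, $j\ge1$, cover all times before $\tau_R$ at which $X\ne0$. Since $\chi'<1$, summation over $j$ gives \eqref{ball}.

(b) By \eqref{esc}, choose $\ell$ with $\p_x(\tau_{\ell|x|}<\tau_0)\le1/2$ for all $x\neq0$. An $r$-visit ends at radius $r/\ell$ with probability at least $c$, and is then the last one with probability at least $1/2$. The expected number of $r$-visits is thus bounded, and we sum as before.
\end{proof}

\subsection{Uniqueness and Non-Existence}

An \emph{$r$-passage} of a solution starts at the origin and ends when $|X|$ next equals $r$. The following $r$-passage starts at the next return to the origin.

\begin{prop}\label{p:uniq}
Under \eqref{stand}, if $\chi<1$ then any two solutions with the same initial point have the same law.
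\end{prop}

\begin{proof}
Let $X$ start at the origin and fix $r>0$. By \eqref{ball}, $\tau_r<\infty$ a.s. For a Borel set $D\subset\Sigma$, let $\mu_m(D)$ be the expected number of $2^{-m}r$-passages that end before $\tau_r$ with $X/|X|\in D$. Exactly one of the passages before $\tau_r$ is followed by a run to radius $r$ that avoids the origin. Hence
\[
\E f\big(X(\tau_r)/r\big)=\mu_m(Q^mf),\qquad\mu_m(Q^m1)=1 .
\]
By \eqref{kr}, the ratio $Q^mf/Q^m1$ tends to $\nu(f)$ uniformly. So $X(\tau_r)/r$ has law $\nu$.

Now let $X$ start anywhere. Delete its $r$-passages from the time axis and call the resulting process $X^{(r)}$. It follows $\p_x$ until $\tau_0$. By the previous paragraph, applied conditionally, it then consists of independent runs with law $\int\p_{ry}\,\nu(\de y)$, each lasting until it reaches the origin. Thus the law of $X^{(r)}$ is the same for all solutions. The time deleted from $[0,t]$ is at most $\int_0^t\I{|X(u)|\le r}\,\de u$, which tends to zero with $r$. So $X^{(r)}(t)\to X(t)$ a.s.\ for each $t$.
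\end{proof}

\begin{prop}\label{p:non}
Under \eqref{stand}, if $\chi\ge1$ then every stopped solution that starts at the origin has lifetime zero.
\end{prop}

\begin{proof}
Otherwise there are $R,t,c_1>0$ with $\p(\tau_R<T\wedge t)=2c_1$. By \eqref{esc}, each $r$-passage is followed by a run to radius $R$ that avoids the origin with conditional probability at most $Cr/R$. Let $N_r$ be the number of $r$-passages completed by time $t$. It follows that
\[
\p\big(N_r\ge c_1R/(Cr)\big)\ge c_1\qquad\text{for all }r<R .
\]
On the other hand, let $\eta_r$ be the predictable indicator of the union of the $r$-passages. By Lemma \ref{l:corner}(ii),
\[
rN_r\le\int_0^t\eta_r\,\de|X|=\int_0^t\eta_r\,\I{0<|X|\le r}\,\de|X| .
\]
By dominated convergence for stochastic integrals, the right side tends to zero in probability as $r\downarrow0$. This is a contradiction.
\end{proof}

\section{Synthesis}\label{s:syn}

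We now build a solution by restarting the process near the origin whenever it arrives there.

\begin{prop}\label{p:ex}
Under \eqref{stand}, if $\chi<1$ then $\m$ is regular.
\end{prop}

\begin{proof}
Fix $\chi'\in(\chi,1)$. We first show that every excursive process satisfies
\begin{equation}\label{glob}
\E\,\Lambda(t)\le C\sqrt t\quad(t\ge0),\qquad\E\,\#\{r\text{-visits begun by time }1\}\le Cr^{-\chi'}\quad(r\le1/2).
\end{equation}
Divide time into inner phases, which start when $|X|\le1$ and end when $|X|\ge2$, and the outer phases between them. By \eqref{far}, an outer phase that follows an inner one lasts longer than a fixed positive time with conditional probability at least $1/2$. So the expected number of phases begun by time $1$ is bounded. Apply Lemma \ref{l:count}(a) with $R=2$ to each inner phase, and \eqref{far} to each outer phase. This proves \eqref{glob} with $t=1$. The general case follows because the class of excursive processes is invariant under scaling.

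Apply \eqref{glob} to a single run under $\p_x$. On $\{\tau_0<\infty\}$ the local time stays bounded, so $X$ has a limit at $\tau_0$, and this limit is the origin. Fix $e\in\Sigma$ and $r\le1/2$. Let $X^r$ start at $x$, jump to $re$ whenever it is at the origin, and follow the laws $\p_y$ in between. Each jump begins an $r$-visit. Applying \eqref{glob} to the process killed after finitely many runs, we see that the jumps do not accumulate. Their expected total size in a unit of time is at most $Cr^{1-\chi'}$, which tends to zero with $r$.

The first bound in \eqref{glob}, applied conditionally, gives \eqref{cond}. Lemma \ref{l:limit} now yields a solution from $x$, which satisfies \eqref{reg} by Fatou's lemma. It is unique in law by Proposition \ref{p:uniq}.
\end{proof}

We define \emph{admissible} models by recursion on the order. Every model of order at most one is admissible. A model $\m$ of higher order is admissible if its proper tangent models are admissible and the collapse index of $\pi\m$ is less than one. We call this index the collapse index of $\m$ as well.

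To see that the recursion makes sense, we check by induction that admissibility depends only on the transversal model and implies regularity. For order at most one this is Lemma \ref{l:lift}. In higher order, $\m_y$ and $(\pi\m)_{\pi y}$ have the same transversal model. So if the proper tangent models of $\m$ are admissible, then $\pi\m$ satisfies \eqref{stand} and its index is defined. If the index is less than one, Proposition \ref{p:ex} and Lemma \ref{l:lift} show that $\m$ is regular.

\begin{thm}\label{t:model}
For any model the following are equivalent:
\begin{itemize}
\item[(i)] it is admissible;
\item[(ii)] equation \eqref{sde} has a solution from every initial point, unique in law;
\item[(iii)] equation \eqref{sde} has a solution from at least one initial point.
\end{itemize}
In this case the solution is strong Markov, its law depends continuously on the initial point, and \eqref{reg} holds.
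\end{thm}

\begin{proof}
Only the implication from (iii) to (i) remains to be proved. Let $X$ be a solution of an inadmissible model $\m$. Among the inadmissible tangent models, which include $\m_0=\m$, choose one of least order, say $\m_y$. Its transversal model satisfies \eqref{stand} and has $\chi\ge1$. Let $\pi$ be the projection belonging to $\m_y$, so that $\pi y=0$. Choose $\varepsilon$ such that $\m$ and $\m_y$ agree on $\overline B(y,3\varepsilon)$. While $X$ is in this ball, $Z=\pi X$ is a stopped solution of $\pi\m_y$.

Let $r<R<\varepsilon$. By Lemma \ref{l:irr}, $X$ enters $B(y,r)$ with positive probability. From that moment, run it until $Z=0$, or $|Z|=R$, or $X$ leaves $B(y,2\varepsilon)$. By Lemma \ref{l:count}(b), this takes expected time at most $CR^2$ and expected local time at most $CR$. The expected displacement of $X$ is therefore at most $CR$, so the third outcome has conditional probability at most $CR/\varepsilon$. By \eqref{esc}, the second has conditional probability at most $Cr/R$.

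Choose $R$ small, and then $r$ small. With positive probability $Z$ reaches the origin while $X\in B(y,2\varepsilon)$. Afterwards $Z$ continues as a stopped solution with positive lifetime. This contradicts Proposition \ref{p:non}.
\end{proof}

We return to the particles and assume \eqref{pair}. For $I\subset\{1,\dots,n\}$ and $0\le k\le n-|I|$, let $\m(I,k)$ be the model \eqref{sys2} for the particles in $I$ alone, with dispersions $\sigma_{k+1},\dots,\sigma_{k+|I|}$. Its order is $|I|-1$. For $|I|\ge3$ let $\chi(I,k)$ be its collapse index. The norm $|\pi x|$ is comparable to the diameter of the configuration, so by \eqref{esc} this is the exponent described in the Preview.

\begin{thm}\label{t:main}
Suppose that no $\zeta_{ij}$ vanishes. The system \eqref{sys} is well posed if and only if \eqref{pair} holds and
\begin{equation}\label{crit}
\chi(I,k)<1\qquad\text{whenever }|I|\ge3\text{ and }0\le k\le n-|I| .
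\end{equation}
These inequalities are read in order of increasing $|I|$; each index is defined once those of the smaller clusters are less than one. If \eqref{pair} holds and \eqref{crit} fails, then \eqref{sys} has no solution on $[0,\infty)$, whatever the initial configuration.
\end{thm}

\begin{proof}
By subsection \ref{ss:red} and Theorem \ref{t:model}, it suffices to show that the model \eqref{sys2} is admissible exactly when \eqref{crit} holds. A configuration splits the particles into groups of tied particles, and the tangent model there is the product of the corresponding models $\m(I,k)$. Every cluster occurs in this way. Independent solutions of the factors form a solution of the product, and the components of a solution of the product solve the factors. By Theorem \ref{t:model}, a product is therefore admissible if and only if its factors are. Clusters of one or two particles are always admissible. The claim follows by induction on the number of particles.
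\end{proof}

\section{Some Special Cases}\label{s:special}

The critical value of the index is the degree of a linear function, and linear functions are harmonic for every covariance. This gives a test that does not involve the dispersions.

\begin{lem}\label{l:test}
Let $\m$ have order at least two and admissible proper tangent models. Let $\phi\ge0$ be continuous, linear on each chamber, and invariant under translations by $V$. If $\Gamma\phi\ge0$ on all walls and $\Gamma\phi>0$ on at least one, then $\m$ is admissible.
\end{lem}

\begin{proof}
Passing to $\pi\m$ does not change $\Gamma\phi$, so we may assume \eqref{stand}. Apply Lemma \ref{l:ito} up to the time $\tau_2\wedge\tau_r$, which has finite mean by Lemma \ref{l:shell}, and let $r\downarrow0$. For $x\in\Sigma$ we obtain
\[
2\,Q\phi(x)=\phi(x)+\E_x\int_0^{\tau_2\wedge\tau_0}\Gamma\phi(X)\,\de\Lambda\ >\ \phi(x),
\]
where the inequality is strict by Lemma \ref{l:irr}. Integration against $\nu$ gives $2\lambda\,\nu(\phi)>\nu(\phi)\ge0$. Hence $2\lambda>1$, that is, $\chi<1$.
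\end{proof}

For particles, let $G_k:=x_{(k)}-x_{(k+1)}$ be the gap below rank $k$. A translation invariant function $\phi$ is a function of the gaps on each chamber, and we write $\partial_k=\partial/\partial G_k$. Consider a wall on which $i$ and $j$ tie for the ranks $k$ and $k+1$. Let $\phi^{ij}$ be the restriction of $\phi$ to the side where $i$ is above $j$. Near this wall
\[
x_{(k)}=\tfrac12\big(x_i+x_j+|x_i-x_j|\big),\qquad x_{(k+1)}=\tfrac12\big(x_i+x_j-|x_i-x_j|\big),
\]
so these two positions receive the pushes $p_{ij}\,\de\Lambda^{X_i-X_j}$ and $-(1-p_{ij})\,\de\Lambda^{X_i-X_j}$. Since $\Lambda^{X_i-X_j}=\sqrt2\,\Lambda^H$, we get
\begin{equation}\label{gam}
\frac{\Gamma\phi}{\sqrt2}=\alpha_{ij}\,\partial_k\phi^{ij}+\alpha_{ji}\,\partial_k\phi^{ji}-p_{ij}\,\partial_{k-1}\phi-(1-p_{ij})\,\partial_{k+1}\phi .
\end{equation}
Terms that refer to non-existent gaps are omitted.

\subsection{When the Two-Particle Condition Suffices}

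\begin{thm}\label{t:explicit}
Assume \eqref{pair}. Then \eqref{sys} is well posed, for all drifts and all positive dispersions, in each of the following cases:
\begin{itemize}
\item[(a)] the shares $p_{ij}$ all lie in $[0,1]$, or all in $[1,\infty)$, or all in $(-\infty,0]$;
\item[(b)] $n=3$.
\end{itemize}
In particular, \eqref{crit} needs to be checked only for $|I|\ge4$.
\end{thm}

\begin{proof}
(a) The hypothesis passes to clusters, so we may use induction on $n\ge3$ and Lemma \ref{l:test}. If the shares lie in $[0,1]$, take $\phi=G_1+\dots+G_{n-1}$. The expression \eqref{gam} equals $p_{ij}$ for $k=1$, equals $1-p_{ij}$ for $k=n-1$, and vanishes otherwise. Any given pair can tie at either end, so one of these values is positive. If the shares are at least one, take $\phi=G_{n-1}$; the values are $1$, $p_{ij}-1$ and $0$. If they are at most zero, take $\phi=G_1$; the values are $1$, $-p_{ij}$ and $0$.

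(b) By (a), we may assume that some $p_{ij}$ lies outside $[0,1]$. Let $l$ be the third name. If $p_{ij}>1$, take $\phi=(x_i\wedge x_j-x_l)^+$. The values of \eqref{gam} are $p_{ij}-1$, $\alpha_{il}$, $\alpha_{jl}$ and $0$. If $p_{ij}<0$, take $\phi=(x_l-x_i\vee x_j)^+$. The values are $-p_{ij}$, $\alpha_{li}$, $\alpha_{lj}$ and $0$. Lemma \ref{l:test} applies in both cases.
\end{proof}

\begin{rem}
Theorem \ref{t:model} and the proof of (a) allow the skewness and the shares in \eqref{sys2} to depend on the ranks of the colliding particles as well as on their names. Skewness $1/2$ and rank-dependent shares in $(0,1)$ give the collision rule of \cite{KPS}. The corresponding model for the named particles is therefore well posed for all positive dispersions, whether or not triple collisions occur.
\end{rem}

\subsection{Perfect Reflection}\label{ss:refl}

Suppose only that $\zeta_{ij}+\zeta_{ji}\ne0$ and $0\le\alpha_{ij}\le1$ for all pairs, and write $i\succ j$ when $\alpha_{ij}=1$. The reduction to \eqref{sys2} is unchanged. If the relation $\succ$ has no cycle, the cone
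\[
E=\{x:x_i\ge x_j\text{ whenever }i\succ j\}
\]
has non-empty interior, and the $E$-valued solutions of \eqref{sys} are the solutions of a model. Theorem \ref{t:model} thus decides existence and uniqueness among the solutions that respect the prescribed order. If all shares lie in $(0,1)$, the function $G_1+\dots+G_{n-1}$ shows as before that this model is admissible.

With a cycle, uniqueness can fail. Take $n=3$ and $1\succ2\succ3\succ1$, with all shares equal to $1/2$. By Lemma \ref{l:test}, the model on $\{x_1\ge x_2\ge x_3\}$ has a solution from the origin. By Lemma \ref{l:corner} it has $\Lambda^{X_1-X_3}\equiv0$, so it solves \eqref{sys}. The same is true for the other two cyclic orders. This gives three solutions from the origin with different laws.

\section{The Collapse of Four Particles}\label{s:four}

Let $n=4$. Call the particles $1,2$ type A and the particles $3,4$ type B. Set
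\begin{equation}\label{ex}
\delta_k=0,\qquad q^+_{ij}=q^-_{ij}=p_{ij}-\tfrac12,\qquad
p_{ij}=\begin{cases}1/20&\text{if $i$ and $j$ have the same type,}\\20&\text{otherwise.}\end{cases}
\end{equation}
Then $\zeta_{ij}=1$ and $\alpha_{ij}=1/2$ for all pairs, and the $p_{ij}$ are the shares.

\begin{thm}\label{t:four}
Consider \eqref{sys} with the coefficients \eqref{ex}.
\begin{itemize}
\item[(a)] If $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(1,1,1,1)$, the system is well posed.
\item[(b)] Let $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(\varepsilon,\varepsilon,1,1)$, with $\varepsilon>0$ small enough. From every initial configuration the four particles reach a common point in finite time, almost surely. No solution can be continued beyond that time.
\end{itemize}
\end{thm}

\begin{proof}
(a) \textsc{Sznitman \& Varadhan} \cite{SzV} construct a solution of $X=X(0)+B+\sum_Hv_H\Lambda^H$ for a standard Brownian motion $B$, finitely many distinct hyperplanes $H$, and constant vectors $v_H$ with $\nn_H\cdot v_H=0$. Our system has this form, because $\kappa_{ij}=\kappa_{ji}$. By Theorem \ref{t:model}, a solution from one initial point implies well-posedness.

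(b) We construct a function that is comparable to the diameter and is a strict supermartingale along every solution.

\smallskip\noindent
\emph{Step 1: the function.} Read the types from the top rank down. Up to the exchange of A and B, every chamber has one of the patterns AABB, ABAB and ABBA. Define
\[
\phi:=2G_1+\gamma\,G_2+G_3-\frac1{200}\sqrt{G_2^2+G_3^2}+\Psi,\qquad
\Psi:=-\,\frac{5\,G_1\,(\omega_2G_2+\omega_3G_3)}{G_1/\varepsilon+G_2+G_3},
\]
with $\phi=0$ when all gaps vanish, and with
\[
(\gamma,\omega_2,\omega_3)=\begin{cases}(40,\,0,\,0)&\text{for AABB},\\(1/10,\,1,\,0)&\text{for ABAB},\\(1/10,\,1,\,2)&\text{for ABBA}.\end{cases}
\]
The pattern changes between ABAB and ABBA across $\{G_1=0\}$ and across $\{G_3=0\}$, and between AABB and ABAB across $\{G_2=0\}$. In each case the two formulas agree on the wall, so $\phi$ is continuous. It is Lipschitz, and for fixed $\varepsilon$ its Hessian is $O(1/(G_2+G_3))$ in each chamber. Thus Lemma \ref{l:ito} applies.

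Put $D=G_1/\varepsilon+G_2+G_3$. Since $G_1\le\varepsilon D$, direct calculation gives
\begin{gather}
|\Psi|\le10\,\varepsilon\,(G_2+G_3),\qquad|\partial_2\Psi|\le10\,\varepsilon,\qquad|\partial_3\Psi|\le10\,\varepsilon,\label{psi1}\\
\partial_1\Psi=-\,\frac{5\,(\omega_2G_2+\omega_3G_3)(G_2+G_3)}{D^2}\in[-10,0].\label{psi2}
\end{gather}
We take $\varepsilon\le1/8000$. Then
\begin{equation}\label{pos}
\phi\ge\tfrac1{20}\,(G_1+G_2+G_3).
\end{equation}

\smallskip\noindent
\emph{Step 2: the walls.} We evaluate \eqref{gam}, leaving out for the moment the square root and the derivatives $\partial_2\Psi$, $\partial_3\Psi$. By \eqref{psi2}, on $\{G_1=0\}$ the values of $\partial_1\Psi$ for ABAB and ABBA have average $-5$. On $\{G_2=0\}$, the derivative $\partial_1\Psi$ vanishes for AABB and ABAB. We obtain the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\text{wall}&\text{adjacent patterns}&\text{share}&\text{value}\\\hline
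G_1=0&\text{AABB, AABB}&1/20&2-\frac{19}{20}\cdot40=-36\\
G_1=0&\text{ABAB, ABBA}&20&2-5+19\cdot\frac1{10}=-1.1\\
G_2=0&\text{ABBA, ABBA}&1/20&\text{at most }\frac1{10}-\frac1{20}(2-10)-\frac{19}{20}=-0.45\\
G_2=0&\text{AABB, ABAB}&20&\frac12\big(40+\frac1{10}\big)-20\cdot2+19=-0.95\\
G_3=0&\text{AABB, AABB}&1/20&1-\frac1{20}\cdot40=-1\\
G_3=0&\text{ABAB, ABBA}&20&1-20\cdot\frac1{10}=-1
\end{array}
\]
The absolute values of the coefficients in \eqref{gam} add up to at most $40$. By \eqref{psi1}, the omitted terms contribute at most $40\,(1/200+10\varepsilon)\le1/4$. Hence $\Gamma\phi\le-1/5$ on every wall.

\smallskip\noindent
\emph{Step 3: the chambers.} In a chamber, the coordinates $u=(G_1/\varepsilon,G_2,G_3)$ have covariance matrix
\[
\begin{pmatrix}2&-\varepsilon&0\\-\varepsilon&1+\varepsilon^2&-1\\0&-1&2\end{pmatrix}.
\]
The eigenvalues of the lower right $2\times2$ block exceed $1/3$, so
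\[
\mathcal A\sqrt{G_2^2+G_3^2}\ge\frac1{6\,(G_2+G_3)} .
\]
Next, $\Psi=\varepsilon F(u)$ with $F(u)=-5u_1(\omega_2u_2+\omega_3u_3)/(u_1+u_2+u_3)$. The function $F$ does not depend on $\varepsilon$, and $|D^2F|\le C/(u_1+u_2+u_3)$ on the octant. The entries of the covariance matrix are at most $2$ in absolute value. Therefore $|\mathcal A\Psi|\le C\varepsilon/(G_2+G_3)$ with an absolute constant $C$. This is the only place where the smallness of $\sigma_1$ and $\sigma_2$ is used. For small $\varepsilon$, and by \eqref{pos},
\[
\mathcal A\phi\le-\frac1{2400\,(G_2+G_3)}\le-\frac c\phi .
\]

\smallskip\noindent
\emph{Step 4: collapse.} By Lemma \ref{l:ito} and Steps 2 and 3, along every stopped solution the process
\begin{equation}\label{super}
\phi(X(t))+\frac15\,\Lambda(t)+c\int_0^{t\wedge T}\frac{\de u}{\phi(X(u))}
\end{equation}
is a nonnegative supermartingale. If the four particles start at one point, it starts at zero and so vanishes. Then $T=0$. Thus no solution can be continued beyond a meeting of all four particles.

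Clusters of at most three particles are admissible by Theorem \ref{t:explicit}(b). So from any other configuration there is a solution, unique in law, up to the time $\tau_0$ at which the diameter first approaches zero. The supermartingale \eqref{super} is a.s.\ bounded on $[0,\tau_0)$. Hence $\phi(X)$ is bounded and $\int_0^{\tau_0}\de u/\phi(X(u))<\infty$, which together force $\tau_0<\infty$. The local time is bounded too, so $X$ has a limit at $\tau_0$. In this limit all four coordinates are equal.
\end{proof}

\begin{rem}
The inequalities of Steps 2 and 3 are strict, so with the same $\phi$ they survive small changes of all the $q^\pm_{ij}$ and $\sigma_k$. Collapse therefore occurs on an open set of parameters.

For $n>4$, add particles that have no local time interaction with any other. With equal dispersions the system is well posed, as in part (a). If the four top ranks have dispersions $(\varepsilon,\varepsilon,1,1)$, the cluster $(\{1,2,3,4\},0)$ is not admissible. By Theorem \ref{t:main} the system then has no solution from any initial configuration. So well-posedness depends on the dispersions for every $n\ge4$.
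\end{rem}

\end{document}
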